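# Subquasilinear diffusion of particle velocity in incoherent waves with gaussian amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a particle in a time-periodic field of waves with independent gaussian complex amplitudes is studied analytically for large resonance overlap $s$. The velocity variance is proved to fall below its quasilinear value by an explicit relative amount of order $s^{-2}$, uniformly from the second period up to a stretched exponential number of periods. The leading excess kurtosis is also obtained, and it is positive.

---

Quasilinear theory treats the force exerted on a particle by a broad wave spectrum as a white noise. A standard test of this approximation is the hamiltonian

$$H=\frac{v^2}{2}+\sum_{m\in\mathbb Z}A_m\cos(x-mt-\varphi_m),\tag{1}$$

which has time period $T=2\pi$. We take the $A_me^{\mathrm i\varphi_m}$ to be independent circular complex gaussian variables with $\mathbb E A_m^2=\sigma^2$. The resonance overlap parameter is then $s=4\sqrt\sigma$. The initial point is uniform in $[0,2\pi]\times[-\frac12,\frac12]$ and independent of the waves. The symbol $\mathbb E$ averages over both, and $\Delta v=v_t-v_0$.

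During one period the force is a white noise, so that $\mathbb E\Delta v^2=2D_{\rm QL}t$ with $2D_{\rm QL}=\pi\sigma^2$. Afterwards the particle meets a field which it has already sampled. For equal amplitudes and random phases, simulations show that transport then exceeds the quasilinear estimate [2,3]. For gaussian amplitudes, Elskens [1] observed the opposite. The effective diffusion coefficient stayed below $D_{\rm QL}$ and approached it as $s$ grew, and the ratio $\mathbb E\Delta v^4/[3(\mathbb E\Delta v^2)^2]$ exceeded 1.

The rigorous results known to us concern the leading order. Elskens and Pardoux [4] obtain a brownian limit as $s\to\infty$ over a fixed number of periods, and [5] treats a dense spectrum limit over one period. For periodically repeated random maps of a closed surface, Dolgopyat, Fayad and Okunev [6] prove mixing and a central limit theorem over exponentially many periods, with the variance of independent iterations. None of these works gives the sign or the size of the departure from the quasilinear law.

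In this note we determine both. With $J_m$ the Bessel functions, let

$$\kappa=4\sum_{m\ge1}\frac{J_m(m)^2}{m}\approx1.67,\qquad \varepsilon_s=\frac{4\kappa}{\pi^{3/2}s^2}.$$

**Theorem 1.** *There is $c>0$ such that, as $s\to\infty$, uniformly for $t=nT$ with integer $2\le n\le\exp(s^c)$,*

$$\frac{\mathbb E\Delta v^2}{2D_{\rm QL}t}=1-\varepsilon_s\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)j^{-3/2}+O(s^{-2-c}).\tag{2}$$

*Uniformly for $2\le n\le s^c$,*

$$\frac{\mathbb E\Delta v^4}{3(\mathbb E\Delta v^2)^2}=1+\big(1+O(s^{-c})\big)\,\frac{2\varepsilon_s}{n}\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)j^{-1/2}.\tag{3}$$

The sum in (2) is at least $1/2$, so for large $s$ the quasilinear approximation strictly overestimates transport throughout this range. If also $n\to\infty$, the effective coefficient $D_{\rm eff}=\mathbb E\Delta v^2/(2t)$ satisfies

$$D_{\rm eff}/D_{\rm QL}=1-\zeta(3/2)\,\varepsilon_s\,(1+o(1))\approx1-3.1/s^2 .$$

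The proof borrows several ideas. The rescaling and the reduction to the relative motion of two particles are as in [3,4]. The Fourier paths go back to Rechester and White [7], and the dual norms to Kipnis and Varadhan [9]. Cutting the period into independent blocks and patching hyperbolicity estimates from shorter windows are also used in [6]. We recall the series $\kappa$ from the work of Adam, Laval and Pesme [8] on the self-consistent problem, but have not rechecked that attribution. We derive the constant below and claim no priority for it.

Take $(\pi\sigma^2)^{-1/3}$ as the time unit. The equations of motion become

$$\mathrm dx=v\,\mathrm dt,\qquad \mathrm dv=\operatorname{Im}(e^{\mathrm ix}\mathrm dZ),\qquad \tau^{3/2}=2^{-5/2}\pi^2s^2,\tag{4}$$

where $\tau$ is the rescaled period. The real and imaginary parts of $Z$ are independent standard brownian motions on $[0,\tau]$, and their increments are repeated periodically. Equation (4) generates a flow of smooth area-preserving maps [10]. The initial point $z=(x,v)$ is uniform in the cell $\mathcal C=\mathbb T\times[-v_*/2,v_*/2)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $v_*=2\pi/\tau$.

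We shall deduce Theorem 1 from an expansion of $\phi(k)=\mathbb Ee^{\mathrm ik\Delta v}$. Set $\beta=\kappa\sqrt{2\pi}/4$, so that $\varepsilon_s=2\beta\tau^{-3/2}$, and set $\Lambda=\tau^{1/1000}$.

**Theorem 2.** *Let $t=n\tau$ and $\beta_j=\beta\,(t-j\tau)(j\tau)^{-3/2}$. As $\tau\to\infty$, uniformly for integer $2\le n\le e^\Lambda$ and real $|k|\le\tau^{-1/2}$,*

$$\phi(k)=e^{-k^2t/2}+k^2\sum_{j=1}^{n-1}\beta_j\,e^{-k^2(t-j\tau)/2}+O\big(k^2t\,\tau^{-3/2-1/400}+e^{-10\Lambda}\big).\tag{5}$$

From now on $\tau$ is large and $C,c$ denote positive absolute constants. Two symmetries will be used throughout.

**(S1)** On a time interval of length at most $\tau$, the law of the flow is invariant under translations in $x$, galilean boosts, and the reversal $(t,v)\to(-t,-v)$. On such an interval, the velocity of a particle started from a fixed point is a standard brownian motion.

**(S2)** The change $\mathrm dZ\to e^{\mathrm iv_*t}\mathrm dZ$, written $\omega\to\omega^+$, preserves the law and the periodicity of the field. A path $(x_t,v_t)$ is an orbit for $\omega^+$ exactly when $(x_t+v_*t,v_t+v_*)$ is an orbit for $\omega$. The flow preserves area and maps fundamental domains of this symmetry to fundamental domains. Hence, when computing the law of velocity increments or tangent maps, we may regard $z_t$ at any given time as uniform in $\mathcal C$ and independent of the field.

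Cut each period into $B=\lceil\tau^{1/20}\rceil$ blocks of duration $h=\tau/B$, so that $[0,t]$ contains $N=nB\le e^{2\Lambda}$ blocks. The *class* of a block is its index modulo $B$. Fields in different classes are independent.

Our first step is to add a very small noise. Let $\delta=e^{-\Lambda^2}$. Define $\phi_\delta$ like $\phi$, for a particle which receives independent centred gaussian kicks of covariance $\delta^2\,\mathrm{Id}$ in $(x,v)$ at the beginning and at the end of every block.

**Lemma 1.** *For $|k|\le1$, $\ |\phi(k)-\phi_\delta(k)|\le e^{-10\Lambda}$.*

*Proof.* The very first kick only multiplies $\phi_\delta$ by $e^{-\delta^2k^2/2}$, and we drop it. Divide the blocks into equal steps of duration in $[\frac12,1]$. Call the step maps $F_1,\dots,F_I$, with $I\le2t$, and lift $x$ to $\mathbb R$. Set

$$\mathcal F(z_0,\dots,z_I)=\big(x_0,\ z_1-F_1(z_0),\ \dots,\ z_I-F_I(z_{I-1}),\ x_I\big),$$

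and use supremum norms. We first bound the inverse of $D\mathcal F$ along a typical orbit.

By (S1) and (S2), on any window of length at most $\tau$ the tangent vector obeys $\mathrm d\zeta_x=\zeta_v\,\mathrm dt$, $\mathrm d\zeta_v=\zeta_x\,\mathrm dW$, with $W$ a standard brownian motion. Let $\mathsf A_u$ be the fundamental matrix at time $u$, and let $e$ be a unit vector. The noise matrix and its first two brackets with the drift span $\mathfrak{sl}_2$. By Hörmander's theorem on the projective line, the direction of $\mathsf A_ue$ has a density bounded uniformly in $e$ and $u\ge\frac12$.

In particular, the law of $\mathsf A_1$ preserves no finite set of lines. It is not supported in a compact group either, since $\mathbb E|\mathsf A_ue|^2$ is unbounded. Under these two conditions, Furstenberg's theorem states that $u^{-1}\mathbb E\log|\mathsf A_ue|$ tends to a positive limit along the integers, uniformly in $e$ [11, Ch. II–III]. Since $\|\mathsf A_u\|$ has all moments, $\sup_e\mathbb E|\mathsf A_{u_0}e|^{-a}<1$ for some $u_0$ and some $a\in(0,\frac12]$. Iteration gives $\mathbb E|\mathsf A_ue|^{-a}\le Ce^{-cu}$.

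On a window, consider $\zeta_i-DF_i\,\zeta_{i-1}=r_i$, with the $x$ component prescribed at both ends. Let $\zeta^-$ and $\zeta^+$ be the homogeneous solutions equal to $(0,1)$ at the left and right end respectively. By variation of constants, the influence of a source or boundary value at one of two sites $i\le j$ on the solution at the other is at most

$$\frac{|\zeta^-_i|\,|\zeta^+_j|}{|\det(\zeta^-,\zeta^+)|}=\frac{|\zeta_i^-|}{|\zeta_j^-|}\,\frac1{|\sin\angle(\zeta_j^-,\zeta_j^+)|}.$$

The vectors $\zeta_j^\pm$ are independent, and at least one has a direction with bounded density. By Cauchy–Schwarz, the moment of order $a/2$ of this expression is at most $Ce^{-c(j-i)}$.

Around each site take the window of $\lfloor\tau/2\rfloor$ steps on either side, truncated to $[0,I]$. Put $Q=\exp(\Lambda^{3/2})$. Outside an event of probability $CI\tau(Q^{-a/2}+e^{-c\tau})$, all influences on the chosen site are at most $Q$, and those of window ends other than $0$ and $I$ are at most $\frac14$. Then

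$$\|\zeta\|\le C\tau Q\,\|D\mathcal F\zeta\|+\tfrac12\|\zeta\|,\qquad\text{so}\qquad\|D\mathcal F^{-1}\|\le C\tau Q .$$

Call the orbit *good* if this holds and $|D^2F_i|\le Q$ on the unit ball around $z_{i-1}$ for all $i$. The moment bounds for derivatives of stochastic flows [10], with (S1) and (S2), show that the second condition fails with probability at most $CI/Q$. Thus, with probability at least $1-e^{-20\Lambda}$, the orbit is good and the total kick at every site is smaller than $\delta^{2/3}$.

In that case the inverse function theorem applies. The map $\mathcal F$ is injective on the ball of radius $\delta^{1/2}$ around the orbit $\mathbf z$, and there is a kicked orbit $\mathbf z'$ within $\delta^{1/2}/3$ of $\mathbf z$ with the same $x_0$ and $x_I$. Two good orbits with the same $\mathbf z'$ lie in one such ball and have the same image under $\mathcal F$, so they coincide.

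Since $\det D\mathcal F=\pm\,\partial x_I/\partial v_0$, the jacobian of $z_0\mapsto z_0'$ is

$$\det D\mathcal F(\mathbf z)/\det D\mathcal F(\mathbf z')=1+O(I\tau Q^2\delta^{1/2}).$$

For fixed field and kicks, we thus have an injective, almost area-preserving map from the good part of $\mathcal C$ into the $\delta^{1/2}$-neighbourhood of $\mathcal C$. It changes $\Delta v$ by at most $\delta^{1/2}$. Changing variables and averaging proves the lemma. ∎

Next we consider two particles during a single block, with $U=x_1-x_2$ and $V=v_1-v_2$. On functions $e^{\mathrm iq(v_1+v_2)/2}F(U,V)$, their generator acts on $F$ as

$$\mathcal L_q=V\partial_U+(1-\cos U)\,\partial_V^2-\tfrac{q^2}4(1+\cos U).$$

For $w=(\ell,p)\in\mathbb Z\times\mathbb R$ and $\chi_w=e^{\mathrm i(\ell U+pV)}$, this reads

$$\mathcal L_q\chi_w=\ell\,\partial_p\chi_w+\tfrac12\big(p^2-\tfrac{q^2}4\big)(\chi_{\ell+1,p}+\chi_{\ell-1,p})-\big(p^2+\tfrac{q^2}4\big)\chi_w .$$

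Let $w_u$ be the Markov process in which $\dot p=\ell$, and $\ell$ makes symmetric jumps $\pm1$ at rate $p^2$. Add extra symmetric jumps at the times of an independent Poisson process $\nu_u$ of rate $q^2/4$. Writing $\mathsf E_w$ for expectation from $w$, we have

$$e^{u\mathcal L_q}\chi_w=\mathsf E_w\big[(-1)^{\nu_u}\chi_{w_u}\big].\tag{6}$$

Indeed, Itô's formula gives the integral equation that corresponds to conditioning on the first jump. Iterating it leaves a remainder bounded by the probability of many jumps. This tends to zero, because $1+\ell^2+p^2$ is a Lyapunov function that excludes explosion. The term of (6) with no jump describes two particles in independent fields.

On the lines $\ell=\pm1$ we have $|\dot p|=1$. Their joint occupation density at $p'$ is therefore the expected number of *passages* through $(\pm1,p')$. Statements about passages are meant for almost every $p'$.

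**Lemma 2.** *Let $q=0$ and start from a point with $\ell\ne0$.*

*(a) The expected number of passages after time $u\ge0$ is at most $C(1+u)^{-1/2}$.*

*(b) For $0<u\le h$, $\ \mathsf E_w\,e^{-\delta^2|w_u|^2}\le C\Lambda^2/u$.*

*(c) The expected total number of passages through $(\pm1,p')$, summed over the two starting points $(\pm1,p)$, is*

$$4\sum_{m\ge1}\frac{J_m(m)^2}{m}\,e^{-|p'^3-p^3|/(3m)}=\kappa+O(|p'^3-p^3|).$$

*Proof.* Use the intrinsic time $\theta=\int p^2\,\mathrm du$ and the coordinate $y=p^3/3$. Then $\ell$ is a simple random walk of rate 1, and $\mathrm dy/\mathrm d\theta=\ell$.

Given $j\ge1$ jumps before $\theta$, the variable $y_\theta-y_0-\ell_0\theta$ is a sum of $j$ independent uniform variables on $[-\theta,\theta]$. Its density is at most $C/(\theta\sqrt j)$. Averaging over $j$, the law of $y_\theta$ consists of an atom of mass $e^{-\theta}$ at $y_0+\ell_0\theta$ and a density bounded by $C(1+\theta)^{-3/2}$.

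This has two consequences. First, the expected number of passages after intrinsic time $\theta$ is at most $C(1+\theta)^{-1/2}$. Second, the real time $u(\theta)=\int_0^\theta|3y|^{-2/3}\mathrm d\theta'$ satisfies

$$\mathsf E_w\,u(\theta)\le C\int_0^\theta\Big(e^{-\theta'}|y_0+\ell_0\theta'|^{-2/3}+\frac1{1+\theta'}\Big)\mathrm d\theta'\le C\log(2+\theta).\tag{7}$$

For (a), let $u\ge1$. A passage after real time $u$ either occurs after intrinsic time $u$, or occurs on the event $\theta(u)<u$. By (7), this event has probability at most $Cu^{-1}\log(2+u)$. It is known at time $u$, and it is followed by at most $C$ passages on average.

For (b), let $\theta_0=\delta^{-16}$. By (7), $\theta(u)\le\theta_0$ has probability at most $C\Lambda^2/u$. Suppose $|w|\le\delta^{-2}$ occurs after intrinsic time $\theta_0$. With conditional probability at least $1/e$, the process then spends a unit of intrinsic time in $|y|\le\delta^{-6}$. The expected intrinsic time spent there after $\theta_0$ is at most $C\delta^{-6}\theta_0^{-1/2}=C\delta^2$. Finally, $e^{-\delta^2|w|^2}\le e^{-\delta^{-2}}$ for $|w|>\delta^{-2}$. These three bounds give (b).

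For (c), the required number is an even function $\mathcal N$ of $y'-y_0$. Put $\psi(\vartheta)=\vartheta-\sin\vartheta$ and $\vartheta'=\vartheta+\xi\theta$, with $\xi>0$. Then

$$\mathsf E_w\,e^{\mathrm i\vartheta\ell_\theta+\mathrm i\xi(y_\theta-y_0)}=e^{\mathrm i\ell_0\vartheta'}\,e^{-[\psi(\vartheta')-\psi(\vartheta)]/\xi}.$$

Project on $\ell=\pm1$, sum over $\ell_0=\pm1$ and integrate over $\theta$. This gives

$$\widehat{\mathcal N}(\xi)=\frac2{\pi\xi}\int_0^{2\pi}\!\mathrm d\vartheta\int_\vartheta^\infty\!\mathrm d\vartheta'\cos\vartheta\cos\vartheta'\,e^{-[\psi(\vartheta')-\psi(\vartheta)]/\xi}.$$

As a measure in the variable $\psi$, $\cos\vartheta\,\mathrm d\vartheta$ has zero mean. Its Fourier coefficient of order $m\neq0$ is $\frac12[J_{m-1}(m)+J_{m+1}(m)]=J_m(m)=O(|m|^{-1/3})$. Hence

$$\widehat{\mathcal N}(\xi)=8\sum_{m\ge1}\frac{J_m(m)^2}{1+m^2\xi^2},$$

which is the transform of $4\sum_m m^{-1}J_m(m)^2e^{-|y|/m}$. Both this function and $\mathcal N$ are bounded and vanish at infinity, the latter by dominated convergence in $\theta$. Their transforms agree away from $\xi=0$, so they coincide. ∎

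We now write the kicked motion in terms of operators. Fix $k$. At time $u$, consider the random functions satisfying

$$g(\omega,x+v_*u,v+v_*)=e^{\mathrm ikv_*}g(\omega^+,x,v),$$

with inner product $\langle f,g\rangle=\mathbb E\,|\mathcal C|^{-1}\int_{\mathcal C}f\bar g$. By (S2), composition with the flow of block $j$ is a unitary map $\mathcal U_j$ from the space at time $jh$ to the space at time $(j-1)h$. We suppress the time label. Functions independent of $x$, such as $e_k=e^{\mathrm ikv}$, belong to all these spaces at once.

Let $P$ be the one-particle transition operator over time $h$, that is, the mean of $\mathcal U_j$. Let $M$ be convolution with the law of a kick, and let $\Pi$ be the average over $x$. Define

$$K_j=M\mathcal U_jM,\qquad \bar K=MPM,\qquad R_j=K_j-\bar K .$$

The operators $K_j$ and $\bar K$ are contractions, both for $\|\cdot\|$ and for the supremum norm, and $\phi_\delta(k)=\langle K_1\cdots K_Ne_k,e_k\rangle$. On functions of $v$ alone, $\bar K=e^{h'\partial_v^2/2}$ with $h'=h+2\delta^2$.

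Translations in $(x,v)$ act unitarily, so each $g$ has a spectral measure $\mu_g$ on $\mathbb Z\times\mathbb R$. Set

$$\|g\|_\pm^2=\int\gamma^{\pm1}\,\mathrm d\mu_g,\qquad \gamma(0,p)=\min(1,hp^2),\qquad\gamma(\ell,p)=1\ \text{ for }\ell\ne0 .$$

Then $\|g\|_+\le\|g\|\le\|g\|_-$ and $|\langle f,g\rangle|\le\|f\|_+\|g\|_-$. The operator $P$ moves spectral mass from $(\ell,p)$ to $(\ell,p+\ell h)$ and multiplies it by $\exp[-\int_0^h(p+\ell u)^2\mathrm du]$. Therefore

$$\|g\|^2-\|\bar Kg\|^2\ge\tfrac12\|g\|_+^2,\quad\|(1-\Pi)\bar Kg\|\le e^{-h^3/24}\|g\|_+,\quad\|\partial_v\Pi\bar Kg\|\le h^{-1/2}\|g\|_+ .\tag{8}$$

The next lemma shows that a block fluctuates little when it acts on a function independent of it.

**Lemma 3.** *Let $\eta=\Lambda^2h^{-1/2}$. If $g$ is independent of the field in the class of $j$, then $\|R_jg\|_-\le\eta\|g\|_+$. On $\ell=0$, the spectral measure of $R_je_k$ has a density at most $Chk^2p^2$. Moreover*

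$$\|\bar KR_je_k\|_-\le C|k|h^{-1/4},\qquad\|R_{j-1}R_je_k\|_-\le\Lambda^4|k|h^{-1/2}.\tag{9}$$

*By time reversal, the same bounds hold for the adjoints.*

*Proof.* Let $\Phi$ be the map of the block. By (S1), the joint law of $\Phi(z)-(x+vh,v)$ and $\Phi(z+r)-\Phi(z)$ does not depend on $z$. By independence, the covariance function of $\mathcal U_jg$ is thus $e^{h\mathcal L_0}$ applied to that of $g$. By (6), $\mu_{\mathcal U_jg}$ is $\mu_g$ transported by the process $w_u$.

The conditional expectation of $\mathcal U_jg$ given the other classes is $Pg$. Hence $\mu_{(\mathcal U_j-P)g}=\mu_{\mathcal U_jg}-\mu_{Pg}$, which is the contribution of the paths with at least one jump. It therefore suffices to show that

$$\mathsf E_w\big[e^{-\delta^2|w_h|^2}/\gamma(w_h)\,;\ \text{at least one jump}\big]\le\eta^2\gamma(w).\tag{10}$$

The probability of a jump before $h$ is at most $\gamma(w)$. To end at $(0,p')$, a path with jumps must make its last jump from $(\pm1,p')$, which happens at rate $p'^2/2$. By Lemma 2(a), the density of such endpoints is at most $C\gamma(w)p'^2$. So the region where $\gamma(w_h)<1$ contributes at most $C\gamma(w)h^{-3/2}$ to (10).

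The remaining region contributes at most $C\Lambda^2/h$ if $\ell\ne0$, by Lemma 2(b). If $w=(0,p)$, it contributes at most

$$\int_0^hp^2e^{-p^2u}\min\Big(1,\frac{C\Lambda^2}{h-u}\Big)\mathrm du\le C\gamma(w)\frac{\Lambda^2\log h}h,$$

as one sees by splitting the integral at $h/2$. This proves (10).

Taking $w=(0,k)$ gives the density bound. Multiplying that bound by $e^{-hp^2}/\gamma$ and integrating, and using (8) for $\ell\ne0$, gives the first part of (9). The second part follows by applying the first assertion of the lemma twice. ∎

The leading correction comes from two visits to the same block, separated by a stretch of diffusion.

**Lemma 4.** *For $\rho\ge\tau/2$ and $|k|\le\tau^{-1/2}$,*

$$\Gamma(\rho):=\big\langle\Pi e^{\rho\partial_v^2/2}R_je_k,\ R_j^*e_k\big\rangle=\beta hk^2\rho^{-3/2}\big(1+O(1/B)\big).$$

*Proof.* The factors $M$ multiply $\Gamma$ by $e^{-\delta^2k^2}$ and shift $\rho$ by $2\delta^2$, so we may omit them. Let $\mathsf g_\rho$ be the centred gaussian density of variance $\rho$, and let $\mathbb E^0$ refer to two particles in independent fields. Then

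$$\Gamma=\int\frac{\mathrm dU\mathrm dV}{2\pi}\,(\mathbb E-\mathbb E^0)\Big[e^{-\mathrm ikv_1(0)}\,\mathsf g_\rho\big(v_1(h)-v_2(0)\big)\,e^{\mathrm ikv_2(h)}\Big],$$

where the integral over the initial separation converges absolutely. Expand $\mathsf g_\rho$ in Fourier modes $k'$, and apply (6) with $q=k+k'$ and $p=(k'-k)/2$. The integral over $U$ selects $\ell=0$, and the integral over $V$ selects the final wavenumber $-p$. We obtain

$$\Gamma=\int\mathrm dk'\,e^{-\rho k'^2/2}\,\mathsf n(-p).$$

Here $\mathsf n(p')$ is the signed density of $w_h$ at $(0,p')$, for paths that start from $(0,p)$ and jump at least once. To justify this step, insert a factor $e^{-\epsilon V^2}$ and let $\epsilon\to0$. The estimates below are locally uniform in $p'$ and give a polynomial bound on $\mathsf n$, so they pass to the limit.

Let $\mathcal N_q(\mathrm du)$ be the expected number of passages through $(\pm1,p')$ during $\mathrm du$, counted with the sign $(-1)^{\nu_u}$ and summed over the starting points $(\pm1,p)$. Decomposing at the first and last jumps gives

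$$\mathsf n(p')=\tfrac14\big(p^2-\tfrac{q^2}4\big)\big(p'^2-\tfrac{q^2}4\big)\int_0^h\mathcal N_q(\mathrm du)\int_0^{h-u}\mathrm du_1\,e^{-(p^2+q^2/4)u_1-(p'^2+q^2/4)(h-u-u_1)} .$$

At $p'=-p$ the prefactor is $k^2k'^2/4$, and the exponential is $1+O(h(k^2+k'^2))$.

Couple the processes with and without extra jumps until the first extra jump. By Lemma 2(a), each stretch between extra jumps contains at most $C$ passages on average. Hence $\mathcal N_q-\mathcal N_0$ has total variation $O(q^2h)$ on $[0,h]$. Lemma 2(a) and (c) also give

$$\int_0^h(h-u)\,\mathcal N_0(\mathrm du)=h\big[\kappa+O(|p|^3+h^{-1/2})\big].$$

Consequently

$$\mathsf n(-p)=\tfrac14hk^2k'^2\big[\kappa+O\big(h(k^2+k'^2)+|p|^3+h^{-1/2}\big)\big].$$

Since $\int k'^2e^{-\rho k'^2/2}\mathrm dk'=\sqrt{2\pi}\,\rho^{-3/2}$ and $h/\tau=1/B$, the lemma follows. ∎

It remains to control products in which every class recurs many times. We need a locality bound that assumes no independence. Let $\mathcal K$ be $\bar K$, or a product of at most $2\Lambda$ consecutive $K_j$, or the adjoint of one of these. For bounded $f$ independent of $x$,

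$$\|\mathcal Kf-f\|\le2\Lambda^2\sqrt h\,\|\partial_vf\|+Ce^{-\Lambda^3/10}\sup|f| .\tag{11}$$

Indeed, by (S1) the velocity displacement is gaussian with variance at most $2\Lambda h'$. It exceeds $\Lambda^2\sqrt h$ with probability at most $2e^{-\Lambda^3/5}$. When it does not, the increment of $f$ is bounded by the integral of $|\partial_vf|$ over $[v-\Lambda^2\sqrt h,\,v+\Lambda^2\sqrt h]$.

For a sequence $g=(g_1,\dots,g_N)$, let $u=Gg$ solve $u_i=g_i+K_iu_{i+1}$ with $u_{N+1}=0$. For a set $S$ of classes, define $G^S$ in the same way, with $K_i$ replaced by $\bar K$ whenever the class of $i$ is not in $S$. Squared norms and inner products of sequences are summed over $i$.

**Lemma 5.** *Suppose that $g$ depends only on the classes in $S$, with $|S|\le2$ and $\sup|g|\le4$. Up to additive errors $O(e^{-\Lambda^2})$,*

$$\|G^Sg\|_+\le C\Lambda^5\|g\|_-,\qquad\|(G-G^S)g\|_+\le CB\Lambda^{10}\eta\,\|g\|_- .$$

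*Proof.* First allow any bounded $g$ and any $|S|\le2\Lambda$, and let $u=G^Sg$. Write $K_i^S$ for the operators in its recursion. Summing the identity $\|K^S_iu_{i+1}\|^2=\|u_i-g_i\|^2$ gives

$$\|u_1\|^2+\sum_i\big(\|u_{i+1}\|^2-\|K_i^Su_{i+1}\|^2\big)\le2\operatorname{Re}\langle u,g\rangle .\tag{12}$$

By (8), $\sum_{r\notin S}\|u_{r+1}\|_+^2\le4\|u\|_+\|g\|_-$.

For any $i$, let $r\ge i$ be the first index whose class is outside $S$, so that $r-i\le2\Lambda$. Then

$$u_i=\sum_{j=i}^rK_i\cdots K_{j-1}g_j+K_i\cdots K_{r-1}\bar Ku_{r+1},$$

where terms with index beyond $N$ are absent. Apply (11) to $\Pi\bar Ku_{r+1}$ and use (8). This gives

$$\|u_i\|_+\le\sum_{j=i}^r\|g_j\|_-+C\Lambda^2\|u_{r+1}\|_++CNe^{-\Lambda^3/10}\sup|g| .$$

Square and sum over $i$. Each $r$ occurs at most $2\Lambda+1$ times, so the bound obtained from (12) yields

$$\|G^Sg\|_+\le C\Lambda^5\|g\|_-+CN^2e^{-\Lambda^3/10}\sup|g| .\tag{13}$$

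This proves the first assertion.

For a class $\alpha$, put $(\mathcal R_\alpha u)_i=R_iu_{i+1}$ if $i$ is in $\alpha$, and zero otherwise. Duhamel's formula reads

$$G=G^S+\sum_{\alpha\notin S}G\,\mathcal R_\alpha G^S .$$

If $g$ depends only on the classes in $S$, so does $G^Sg$. Lemma 3 then gives $\|\mathcal R_\alpha G^Sg\|_-\le\eta\|G^Sg\|_+$.

The new source $\mathcal R_\alpha G^Sg$ depends only on $S\cup\{\alpha\}$, so we can apply the formula to it with this larger set. Do so until $m=\lceil\Lambda\rceil$ classes have been added. By (13), each stage multiplies the sum of the $\|\cdot\|_-$ norms of the sources by at most $\varrho=CB\Lambda^5\eta\le\tau^{-1/4}$. At the last stage use the trivial bound $\|Gg\|_+\le N\|g\|_-$. The total is at most

$$\Big(C\Lambda^5\sum_{r=1}^{m-1}\varrho^r+N\varrho^m\Big)\|g\|_-\le C\Lambda^5\varrho\,\|g\|_- .$$

There are at most $mB^m$ terms, and their supremum norms are at most $4(2N)^{m+1}$. The additive errors from (13) thus sum to $O(e^{C\Lambda^2-\Lambda^3/10})$. ∎

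*Proof of Theorem 2.* We omit additive errors $O(e^{-\Lambda^2/2})$. Let $\lambda=e^{-k^2h'/2}$, so that $\bar Ke_k=\bar K^*e_k=\lambda e_k$. Expand $K_1\cdots K_N$ according to the first and last factors $R$. Terms with a single $R$ have zero mean, and hence

$$\phi_\delta(k)-\lambda^N=\sum_{i<j}\lambda^{N-1-(j-i)}\big\langle K_{i+1}\cdots K_{j-1}R_je_k,\ R_i^*e_k\big\rangle .\tag{14}$$

The terms with $j-i<B$ vanish, because $R_j$ is then centred and independent of the other factors. So the sum equals $\langle Gg,g^*\rangle$, where

$$g_{j-1}=\lambda^{N-j}K_{j-1}R_je_k,\qquad g^*_{i+2}=\lambda^{i-1}K_{i+1}^*R_i^*e_k .$$

Split $g$ into $B$ sequences according to the class $\alpha$ of $j$. Each of them depends on two classes. We make two replacements.

1. Replace $K_{j-1}$ in $g$, and $K_{i+1}$ in $g^*$, by $\bar K$. By (9) and Lemma 5, this costs at most $CB\Lambda^9Nk^2h^{-3/4}$.
2. The piece of class $\alpha$ now depends on $\alpha$ alone. For this piece replace $G$ by $G^{\{\alpha\}}$. By (9) and Lemma 5, the total cost is at most $CB^2\Lambda^{10}\eta Nk^2h^{-1/2}$.

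Since $N=t/h$ and $h=\tau/B$, both costs are

$$O\big(\Lambda^{12}B^{15/4}k^2t\,\tau^{-7/4}\big)=O\big(\Lambda^{12}k^2t\,\tau^{-3/2-1/16}\big),$$

which is within the error in (5).

After these replacements, the terms with $i$ outside the class $\alpha$ vanish, because $R_i^*$ is centred and independent of the rest. In the other terms, the factors of class $\alpha$ are separated by $\bar K^{B-1}$. By (8), we may replace this power by $Y^2$, where $Y=\Pi e^{(B-1)h'\partial_v^2/4}$. Set

$$W=YK_\alpha Y,\qquad\bar W=Y\bar KY=\Pi e^{Bh'\partial_v^2/2},\qquad f=YR_\alpha e_k,\qquad f^*=YR_\alpha^*e_k .$$

Now let $i,j$ number the periods. The contribution of class $\alpha$ is $\Sigma_W(f)$, where

$$\Sigma_W(f)=\sum_{1\le i<j\le n}\lambda_i^*\lambda_j\,\langle W^{j-i-1}f,f^*\rangle .$$

The weights $\lambda_i^*,\lambda_j$ lie in $[0,1]$, and their product is $\lambda^{N-1-(j-i)B}$.

We next replace $W$ by $\bar W$. Let $|\cdot|_\pm$ be the norms $\|\cdot\|_\pm$ with $h$ replaced by $\tau$. For every $u$,

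$$\|u\|^2-\|Wu\|^2\ge\|u\|^2-\|Yu\|^2\ge c|u|_+^2,$$

and the same holds for $W^*$ and $\bar W$. By the identity (12), the recursion generated by any of these three operators maps $|\cdot|_-$ to $|\cdot|_+$ with norm at most $C$. In particular, for any $f_1$,

$$|\Sigma_W(f_1)|+|\Sigma_{\bar W}(f_1)|\le Cn\,|f_1|_-\,|f^*|_- .\tag{15}$$

Put $\mathcal E=hk^2\tau^{-3/2}$ and $n_0=\lceil B^{2/5}\rceil$. By Lemma 3, $f$ and $f^*$ have spectral densities at most $Chk^2p^2e^{-\tau p^2/4}$. Hence

$$|f|_-^2+|f^*|_-^2\le C\mathcal E,\qquad|\bar W^{n_0}f|_-^2\le C\mathcal E\,n_0^{-1/2}.$$

By (15), the part $\bar W^{n_0}f$ contributes at most $Cn\mathcal En_0^{-1/4}$ to $\Sigma_W-\Sigma_{\bar W}$.

For the other part, let $u_i=\sum_{j\ge i}\lambda_j\bar W^{j-i}(1-\bar W^{n_0})f$. Since $\bar W$ is a Fourier multiplier with values in $[0,1]$, we have $\|u_i\|\le n_0\|f\|\le Cn_0\sqrt{\mathcal E}$. By Duhamel's formula, this part contributes

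$$\sum_i\langle Yu_{i+1},\ R_\alpha^*Yu_i^*\rangle .$$

Here $u^*$ solves the adjoint recursion for $W$ with source $\lambda_i^*f^*$, so that $\sum_i|u_i^*|_+^2\le Cn\mathcal E$. By (11),

$$\|R_\alpha^*Yu_i^*\|\le4\Lambda^2\sqrt h\,\|\partial_vYu_i^*\|\le C\Lambda^2B^{-1/2}|u_i^*|_+ .$$

The contribution is therefore at most $Cn\mathcal E\,n_0\Lambda^2B^{-1/2}$.

Summing both parts over the $B$ classes, the replacement of $W$ by $\bar W$ costs

$$O\big(Bn\mathcal E\,\Lambda^2B^{-1/10}\big)=O\big(k^2t\,\tau^{-3/2-3/1000}\big).$$

What remains of (14) is

$$B\sum_{j=1}^{n-1}(n-j)\,\lambda^{N-1-jB}\,\Gamma\big((jB-1)h'\big).$$

By Lemma 4 and $k^2h\le1/B$, its $j$-th term is $k^2\beta_je^{-k^2(t-j\tau)/2}(1+O(1/B))$. Finally $\lambda^N=e^{-k^2t/2}+O(N\delta^2)$, and Lemma 1 completes the proof. ∎

*Proof of Theorem 1.* Let $\phi_0$ be the explicit part of (5). By (S1) and (S2), $\Delta v$ is a sum of $n$ dependent centred gaussian variables of variance $\tau$. Minkowski's inequality gives $\mathbb E\Delta v^4\le3n^4\tau^2$. Expand the real part of (5) to second order at $k=n^{-2}\tau^{-2}$. We get

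$$\mathbb E\Delta v^2=t-2\sum_j\beta_j+O\big(t\,\tau^{-3/2-1/400}\big).$$

This is (2), since $2\beta\tau^{-3/2}=\varepsilon_s$.

Now let $n\le\tau^{1/2000}$ and $r=1/(n\sqrt\tau)$. By Jensen's inequality, the entire function $\phi-\phi_0$ is bounded by $C$ on the disc $|k|\le r$. On $[-r/2,r/2]$ it is $O(\tau^{-3/2-1/400})$ by (5), and hence so is its Taylor polynomial of degree $\lceil3\log\tau\rceil$. Markov's inequality for polynomials, applied four times, bounds the fourth derivative at $0$. Thus

$$\mathbb E\Delta v^4=3t^2-12\sum_j\beta_j(t-j\tau)+O\big(n^2t^2\tau^{-3/2-1/400}\log^8\tau\big).$$

With the same error, $\mathbb E\Delta v^4-3(\mathbb E\Delta v^2)^2=12\sum_j\beta_j\,j\tau$. This sum is of order $t^2\tau^{-3/2}n^{-1/2}$, so the relative error is $O(\tau^{-1/800}\log^8\tau)$. Dividing by $3(\mathbb E\Delta v^2)^2$ gives (3). Since $\tau$ is proportional to $s^{4/3}$, one may take $c=1/2000$. ∎

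These results establish, at strong overlap, both signs observed in [1] for gaussian amplitudes, and they give the exact rate at which the quasilinear limit is approached. The form of (2) has a simple interpretation, which the proof does not use. Diffusion in a weakly disordered static medium produces a negative $t^{-3/2}$ memory tail in one dimension [12]. Here the particle meets the same field again only after a whole number of periods, so the tail is sampled at the times $jT$, and its sum gives $\zeta(3/2)$.

The exponent $c$ has not been optimized. We have not proved the inequality $\mathbb E\Delta v^2\le2D_{\rm QL}t$ for moderate $s$, at non-integer numbers of periods, or beyond $\exp(s^c)$ periods. The equal amplitude case, in which the blocks are not independent, is also outside the scope of this argument.
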